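\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Ass}{Assumption}
\theoremstyle{definition}
\newtheorem{Ex}{Example}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lo}{\underline{s}}
\newcommand{\hi}{\overline{s}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\title{An exact honesty condition for non-market allocation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A planner allocates prizes using a score that agents can falsify at a cost, and weighs allocative surplus against agents' welfare. Perez-Richet and Skreta (2026) derive the best falsification-proof rule for costs with monotone differences, and give a sufficient condition for it to be optimal among score-based rules. We characterize the best falsification-proof rule without monotone differences. We then give a necessary and sufficient condition for it to be optimal among all mechanisms, under a restriction on downward falsification that their condition implies. With strictly increasing differences, honesty is optimal exactly when the welfare weight reaches an explicit threshold, which can be an arbitrarily small fraction of the earlier bound.
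\end{abstract}

\section{Introduction}

Housing agencies, school districts and certifiers rank applicants by a score, and applicants can often pay to inflate it. A planner can respond in two ways. She can flatten the allocation rule until falsification no longer pays, and accept that some prizes go to the wrong people. Or she can put falsification to work, by setting a standard that deserving applicants can afford to fake and others cannot. The second route targets better, but it burns the applicants' resources. This paper determines when the first route is best.

\citet{PS26}, henceforth PS, raise this question for a planner who maximizes allocative surplus plus $\zeta$ times agents' welfare. They solve for the best falsification-proof rule when the cost has decreasing or increasing differences (their Theorems 1 and 2). Under increasing differences, they show that this rule is best among all score-based rules if $\zeta$ is large enough (their Theorem 3). They do not determine whether that bound on $\zeta$ is tight, what happens for other costs, or whether the planner could gain by requesting falsification at random.

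We obtain three results. First, we characterize the best falsification-proof rule for every smooth cost with positive marginal costs, with no condition on differences (Theorem~\ref{thm:fp}). The rule is essentially unique, and its binding constraints are described by a cheapest \emph{flow} of surplus from low to high scores. Second, for the same costs, we give a necessary and sufficient condition for honesty to be optimal among all mechanisms (Theorem~\ref{thm:main}). Third, we make this condition explicit in the two classes studied by PS. Under strictly increasing differences it reads $\zeta\ge\zeta^\circ$, where $\zeta^\circ$ is a formula in the primitives (Theorem~\ref{thm:uid}). Under strictly decreasing differences it is a pointwise inequality involving the density of scores (Theorem~\ref{thm:udd}).

The improvement can be large. In Example~\ref{ex:exp}, the condition of PS is $\zeta\ge1$, whereas honesty is optimal if and only if $\zeta\ge 1/(2ek)$, where $k\geq 1$ measures the concavity of the cost. The reason is that a request to falsify deters an imitator only through the difference between his cost and the cost of the agent he imitates. With increasing returns to falsification, this difference is small. Our condition compares the allocative gain from a request with the loss in screening power, and the cheapest flow tells us which imitators count.

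Our results have three limits. The sufficiency half of the condition restricts the cost of downward falsification, and some restriction is unavoidable (Example~\ref{ex:down}). If the planner is confined to score-based rules, the condition remains sufficient and is sharp in a sense given in Proposition~\ref{prop:sb}, but we show that it need not be necessary for a given distribution. Finally, we do not derive the optimal mechanism when honesty is suboptimal.

\section{The planning problem}\label{sec:model}

\paragraph{Population.} We use the model of PS. Natural scores are private information. They follow an atomless distribution $F$ with full support on $S=[\lo,\hi]$. Giving a prize to an agent with natural score $s$ is worth $w(s)$, where $w$ is continuous and strictly increasing, with $w(\hat s)=0$ at an interior point $\hat s$. Agents value a prize at $1$, and prizes are not in limited supply.

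\paragraph{Falsification technology.} Type $s$ can produce any score $t\in S$ at a Borel cost $c(t|s)\ge0$, with $c(s|s)=0$. We write $\bar c=\min\{1,c\}$, and $c_t,c_s$ for the partial derivatives.

\begin{Ass}\label{ass}
On $\{s\le t\}$, the cost is continuously differentiable with $c_t>0>c_s$. For each $t$, the downward cost $c(t|s)$ is nondecreasing in $s$ on $[t,\hi]$.
\end{Ass}

We maintain this assumption throughout,\footnote{PS ask only for differentiability in each variable, and let marginal costs vanish. In their welfare analysis they also impose downward monotonicity and a downward triangle inequality. We do not use the latter.} and fix constants $0<\kappa\le L$ that bound $c_t$ and $-c_s$ on $\{s\le t\}$. Note that $c_t(s|s)=-c_s(s|s)$. The cost has \emph{upward increasing differences} (UID) if $c_t(t|s)$ is nondecreasing in $s$ on $[\lo,t]$, and \emph{upward decreasing differences} (UDD) if it is nonincreasing. Either property is \emph{strict} if the monotonicity is strict. A \emph{Euclidean} cost, $c(t|s)=\C(t-s)$ for $t\geq s$, has UID if $\C$ is concave and UDD if $\C$ is convex.

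\paragraph{Mechanisms.} Following \citet{Mye82} and \citet{PS24}, a mechanism responds to a report $s$ by drawing a requested score $\tau(s,\xi)$ and a prize probability $a(s,\xi)$. These maps are Borel, and $\xi$ is uniform on $[0,1]$. The agent sees the draw, and either complies or leaves with nothing. Expectations below are over $\xi$. Let $K(s)=\E\,c(\tau(s,\xi)|s)$ and $U(s)=\E\,a(s,\xi)-K(s)$. Every mechanism must satisfy
\begin{equation}\label{eq:IC}\tag{IC}
U(y)\ \ge\ \E\bigl[a(s,\xi)-c(\tau(s,\xi)|y)\bigr]^+\qquad\text{for all }y,s\in S.
\end{equation}
A mechanism is \emph{score-based} if it comes from a rule $\alpha:S\to[0,1]$ that maps produced scores to prize probabilities, together with a possibly mixed best response of the agents. This is the class considered by PS. A mechanism is \emph{honest} if $\tau(s,\xi)=s$. It then amounts to a \emph{falsification-proof} rule:
\begin{equation}\label{eq:FPC}\tag{FPC}
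\alpha(s)-\alpha(y)\le c(s|y)\qquad\text{for all }y,s\in S.
\end{equation}

\paragraph{Objective.} The planner puts weight $\zeta\geq 0$ on agents' welfare. Writing $g=w+\zeta$, her payoff is
\begin{equation}\label{eq:obj}
\int_S\bigl\{g(s)\,\E a(s,\xi)-\zeta K(s)\bigr\}\,dF(s)=\int_S(gU+wK)\,dF.
\end{equation}
If $\zeta\ge-w(\lo)$, she gives everyone a prize. We therefore take $\zeta<-w(\lo)$, and let $\sigma\le\hat s$ be the zero of $g$. The best honest mechanism solves
\begin{equation}\label{eq:P}\tag{P}
\max_{\alpha:S\to[0,1]}\int_S g\alpha\,dF\quad\text{subject to }\eqref{eq:FPC}.
\end{equation}
We say that \emph{honesty is optimal} if no mechanism yields more than the value of \eqref{eq:P}.

\section{Falsification-proof rules for general costs}\label{sec:fp}

\paragraph{Matching.} As in PS, an interval $[s_*,s^*]$ around $\sigma$ has \emph{zero average surplus} (ZAS) if $\int_{s_*}^{s^*}g\,dF=0$. These intervals are nested, and the largest one reaches an end of $S$. On it, the \emph{matching function} $m$ is the continuous decreasing involution that swaps the two ends of each ZAS interval. On a ZAS interval $I=[s_*,s^*]$, let $G(x)=\int_x^{s^*}g\,dF$. This function is positive inside $I$ and vanishes at its ends.

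\paragraph{Flows.} Think of $G(x)$ as the amount of surplus that has to move upward past $x$. It can move by jumps or by infinitesimal steps. A \emph{flow} on $I$ consists of a possibly infinite measure $\lambda$ on pairs $y<s$ in $I$ and a Borel function $\ell\ge0$ on $I$ such that
\[
\lambda\{(y,s):y<x<s\}+\ell(x)=G(x)\qquad\text{for Lebesgue-almost every }x\in I.
\]
Its cost is
\[
\Gamma(\lambda,\ell)=\int c(s|y)\,d\lambda(y,s)+\int_I c_t(x|x)\,\ell(x)\,dx.
\]
The flow \emph{uses only binding constraints} of a rule $\alpha$ if $\alpha(s)-\alpha(y)=c(s|y)$ for $\lambda$-almost every pair, and $\alpha'(x)=c_t(x|x)$ for almost every $x$ with $\ell(x)>0$.

\begin{Thm}[Optimal falsification-proof rule]\label{thm:fp}
Problem \eqref{eq:P} has a nondecreasing Lipschitz solution $\alpha^*$, and there is a nondegenerate ZAS interval $I=[s_*,s^*]$ with the following properties.
\begin{enumerate}[(i)]
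\item $\alpha^*=0$ on $[\lo,s_*)$ and $\alpha^*=1$ on $(s^*,\hi]$.
\item For almost every $x\in(s_*,\sigma)$, we have $\alpha^{*\prime}(x)=-c_s(z|x)$ for some $z\in[x,s^*]$ such that $\alpha^*(z)-\alpha^*(x)=c(z|x)$. For almost every $x\in(\sigma,s^*)$, we have $\alpha^{*\prime}(x)=c_t(x|z)$ for some $z\in[s_*,x]$ such that $\alpha^*(x)-\alpha^*(z)=c(x|z)$. In particular, $\alpha^{*\prime}\ge\kappa$ almost everywhere on $I$.
\item Cheapest flows on $I$ exist, and their cost is $\int_Ig\alpha^*dF$. They are exactly the flows that use only binding constraints of $\alpha^*$. Conversely, a Lipschitz falsification-proof rule solves \eqref{eq:P} if, for some ZAS interval, it satisfies (i) and some flow uses only its binding constraints.
\item The solution is unique up to $F$-null sets, unless $I=S$ and $\alpha^*(\hi)-\alpha^*(\lo)<1$. In that case it is unique up to such sets and an additive constant.
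\end{enumerate}
\end{Thm}

From now on, $\alpha^*$ and its \emph{growth interval} $I=[s_*,s^*]$ are as in the theorem.

\paragraph{Monotone differences.} The two characterizations of PS are the polar cases $z=x$ and $z=m(x)$ of part (ii). We use them in the following form. Under UDD, $\alpha^{*\prime}(s)=c_t(s|s)$ on $I$ (their Theorem 1). Under UID, $I$ is the largest ZAS interval with $c(s^*|s_*)\le1$, and (their Theorem 2)
\begin{equation}\label{eq:PS}
\alpha^*(s)-\alpha^*(m(s))=c(s|m(s)),\qquad \alpha^{*\prime}(s)=c_t(s|m(s))\qquad\text{for }s\in(\sigma,s^*).
\end{equation}
Theorem~\ref{thm:fp} also yields closed forms outside these two classes.

\begin{Ex}[Convex, then concave costs]
Consider a Euclidean cost with $\C$ convex up to some point and concave beyond it. Then $\mathcal D(x)=\min\{\C'(0)x,\C(x)\}$ is concave. It is linear up to some $x_0\in[0,\infty]$ and equal to $\C$ afterwards. Take the largest ZAS interval $I$ with $\mathcal D(s^*-s_*)\le1$. The optimal rule is given by (i) and
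\[
\alpha^{*\prime}(x)=\mathcal D'\bigl(|m(x)-x|\bigr)\qquad\text{on }I.
\]
To see this, note that $x\mapsto|m(x)-x|$ carries Lebesgue measure on $I$ to Lebesgue measure on $[0,s^*-s_*]$. The rule therefore grows by $\mathcal D(z)$ on the ZAS interval of length $z$. It grows by no more on any other interval of that length, so \eqref{eq:FPC} holds. Now move surplus by infinitesimal steps inside the ZAS interval of length $\min\{x_0,s^*-s_*\}$, and by jumps from $y$ to $m(y)$ outside it. This flow uses only binding constraints, so part (iii) applies.
\end{Ex}

\section{When honesty is optimal}\label{sec:honest}

\subsection{General costs}

\paragraph{The value of a request.} Start from $\alpha^*$, and ask type $s$ to produce $t\geq s$ with a small probability. Holding his utility fixed, his prize probability rises by his cost. By \eqref{eq:obj}, the planner gains at rate $w(s)c(t|s)$. The request also changes the utility gap that can be sustained between $s$ and an imitator $y<s$, from $c(s|y)$ toward $\bar c(t|y)-c(t|s)$. A cheapest flow prices this change.

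Call a Borel map $\tau:I\to S$ a \emph{request} if $\tau(s)\ge s$ and $c(\tau(s)|s)\le1$ for all $s$. Its value at the flow $(\lambda,\ell)$ is
\begin{align*}
B(\tau;\lambda,\ell)={}&\int_I w(s)\,c(\tau(s)|s)\,dF(s)
+\int\bigl[\bar c(\tau(s)|y)-c(\tau(s)|s)-c(s|y)\bigr]\,d\lambda(y,s)\\
&+\int_I\bigl[c_s(s|s)-c_s(\tau(s)|s)\bigr]\,\ell(s)\,ds.
\end{align*}
The first bracket is at most $2L(s-y)$ in absolute value, so all three terms are finite.

\paragraph{Downward falsification.} The planner could also use a low score as an ordeal. The next condition says that, for the relevant types, any affordable downward falsification can be matched in cost by an upward one:
\begin{equation}\label{eq:D}\tag{D}
\text{if }s\in(\hat s,s^*],\ t<s\text{ and }c(t|s)\le1,\quad\text{then }c(t|s)\le c(\hi|s).
\end{equation}
It holds if downward falsification is free, if it always costs more than the prize, if $c(\hi|s^*)\ge1$, or if $s^*\le\hat s$.

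\begin{Thm}[Exact honesty condition]\label{thm:main}
Under \eqref{eq:D}, honesty is optimal if and only if there is a cheapest flow $(\lambda,\ell)$ on $I$ such that
\begin{equation}\label{eq:test}\tag{T}
B(\tau;\lambda,\ell)\le0\qquad\text{for every request }\tau.
\end{equation}
Without \eqref{eq:D}, the same equivalence holds among mechanisms that never request a score below the report. In particular, necessity does not use \eqref{eq:D}.
\end{Thm}

\paragraph{Proof overview.} Sufficiency follows by integrating the upward incentive constraints against the flow. For necessity, suppose that every cheapest flow fails \eqref{eq:test}. A separation argument gives a single lottery over requests that has positive value at all cheapest flows. Duality then gives a matching adjustment of utilities. It remains to turn this adjustment into a mechanism that satisfies every incentive constraint. The slope bound in Theorem~\ref{thm:fp}(ii) takes care of downward deviations, and a cap on prize probabilities keeps out the types with zero utility.

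\subsection{Increasing differences}

Under UID, \eqref{eq:PS} shows that jumping from $m(s)$ to $s$ is a cheapest flow. For this flow, the test \eqref{eq:test} can be carried out one type at a time:
\begin{equation}\label{eq:Hs}\tag{H$^*$}
\begin{gathered}
\bigl(w(s)+\zeta\bigr)\bigl[c(t|m(s))-c(s|m(s))\bigr]\le\zeta\,c(t|s)\\
\text{for all }s\in(\hat s,s^*)\text{ and all }t\in(s,\hi]\text{ with }c(t|m(s))\le1.
\end{gathered}
\end{equation}
Both $m$ and $s^*$ depend on $\zeta$. Nevertheless, \eqref{eq:Hs} is a threshold condition. With $\tilde s\sim F$, define
\begin{equation}\label{eq:z}
\zeta^\circ=\sup\ \min\left\{-\E\bigl[w(\tilde s)\,\big|\,y\le\tilde s\le s\bigr],\ \
\frac{w(s)\,\bigl[c(t|y)-c(s|y)\bigr]}{c(s|y)+c(t|s)-c(t|y)}\right\},
\end{equation}
where the supremum is over $y<s<t$ in $S$ with $s>\hat s$ and $c(t|y)\le1$. The denominator is the slack in the triangle inequality. It is nonnegative by UID, and the ratio is $+\infty$ if it vanishes.

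\begin{Thm}[Honesty threshold under UID]\label{thm:uid}
Suppose UID holds. Then \eqref{eq:Hs} is equivalent to $\zeta\ge\zeta^\circ$. Moreover:
\begin{enumerate}[(i)]
\item If $\zeta\ge\zeta^\circ$, and either \eqref{eq:D} holds or $c(\hi|\sigma)\ge1$, then honesty is optimal.
\item If $\zeta<\zeta^\circ$ and UID is strict, then honesty is not optimal.
\end{enumerate}
\end{Thm}

For instance, suppose that UID is strict and that either downward falsification is free or $c(\hi|\hat s)\ge1$. Then honesty is optimal exactly for $\zeta\in[\zeta^\circ,\infty)$.

\paragraph{Comparison with the condition of PS.} Theorem 3 of PS shows that honesty is optimal among score-based mechanisms if
\begin{equation}\label{eq:H}\tag{H}
c(\hat s|\sigma)\ge1.
\end{equation}
Since $c(s^*|\sigma)\le c(s^*|s_*)\le1$, condition \eqref{eq:H} implies $s^*\le\hat s$. Then \eqref{eq:Hs} and \eqref{eq:D} are both vacuous. The proof of part (i) is direct and is valid under the weaker regularity assumptions of PS. Part (i) therefore contains their theorem and extends it to all mechanisms.

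\begin{Ex}[Size of the improvement]\label{ex:exp}
Let $F$ be uniform on $[-3,2]$, let $w(s)=s$, and let $c(t|s)=\C(|t-s|)$ with $\C(x)=(1-e^{-kx})/(1-e^{-k})$ and $k\ge1$. Condition \eqref{eq:H} is $\zeta\ge1$. With $x=s-y\in(0,1)$, the two entries in \eqref{eq:z} are $x/2-s$ and $s/(e^{kx}-1)$. The best choice of $s$ makes both equal to $xe^{-kx}/2$. Hence
\[
\zeta^\circ=\frac1{2ek}.
\]
Since UID is strict and $c(\hi|\hat s)\ge1$, this is the exact threshold.
\end{Ex}

\begin{Ex}[Downward costs matter]\label{ex:down}
Take $k=1$ and $\zeta=1/4$ in Example~\ref{ex:exp}. Multiply upward costs by a small $\eta>0$, and let every downward falsification cost $1$. The ratio in \eqref{eq:z} does not depend on $\eta$, so $\zeta^\circ\le1/(2e)<\zeta$. Because $\int_S g\,dF<0$, the value of \eqref{eq:P} is $O(\eta)$. Now award the prize only at the score $\lo$. Every type above $\lo$ is indifferent about claiming it. If exactly the types above $0$ do so, the planner gets $2/5$. So part (i) fails if downward costs are left unrestricted.
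\end{Ex}

\subsection{Decreasing differences}

Under UDD, the flow $\lambda=0$, $\ell=G$ is a cheapest flow. Let $f$ be the density of the absolutely continuous part of $F$.

\begin{Thm}[Honesty under UDD]\label{thm:udd}
Suppose UDD holds. Honesty is optimal if $s^*\le\hat s$ and, for Lebesgue-almost every $s\in I$,
\begin{equation}\label{eq:udd}
G(s)\bigl[c_s(s|s)-c_s(t|s)\bigr]\le-w(s)f(s)\,c(t|s)\qquad\text{for all }t>s\text{ with }c(t|s)\le1.
\end{equation}
If UDD is strict, these two conditions are also necessary.
\end{Thm}

Condition \eqref{eq:D} is not needed here. For the Euclidean cost $\C(x)=b_1x+b_2x^2/2$ with $b_1,b_2>0$, inequality \eqref{eq:udd} reduces to $b_2G\le-b_1wf$. The economics differ from the UID case. A request now improves screening, so the planner may want even types with negative worth to falsify.

\section{Score-based mechanisms}\label{sec:sb}

Our sufficient conditions apply a fortiori to a planner who must use a score-based mechanism. The proof of necessity, however, uses random requests. The next result describes what remains of it without them.

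\begin{Prop}[Sharpness among score-based mechanisms]\label{prop:sb}
Suppose UID holds and $\zeta<\zeta^\circ$.
\begin{enumerate}[(i)]
\item There is an atomless distribution with full support, and with the same $m$ and $\alpha^*$ as $F$, under which a score-based mechanism beats honesty.
\item Suppose that downward falsification always costs more than $1$, and that $c_t(t|y)/c_t(t|s)$ is nonincreasing in $t\ge s$ whenever $y<s$. Then a score-based mechanism beats honesty under $F$ itself.
\item The conclusion of (ii) does not hold in general. Let $F$ be uniform on $[-3,2]$, let $w(s)=s$, and let $c(t|s)=\log\bigl(1+(t-s)^+\bigr)/\log3$. If $\zeta<\zeta^\circ$ is close enough to $\zeta^\circ$, no score-based mechanism beats honesty.
\end{enumerate}
\end{Prop}

By (i), no sufficient condition that depends on $F$ only through the matching function can cover a case in which \eqref{eq:Hs} fails. By (ii), $\zeta^\circ$ is the exact threshold in the score-based problem of PS when falsification can only go up and the cost is Euclidean with a nonincreasing, log-concave marginal cost. By (iii) and Theorem~\ref{thm:uid}, random requests can overturn honesty when no score-based rule can.

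\section{Related literature}

The closest work is \citet{PS26}. We take from it the model, the ZAS intervals, the matching function, the monotone envelope argument in Step 1 of the proof of Theorem~\ref{thm:fp}, and the two closed forms recalled in Section~\ref{sec:fp}. The idea of reading \eqref{eq:P} as the dual of a transport problem is also theirs. \citet{PS22} show that falsification is useful to a designer who cares only about allocation. Our class of mechanisms comes from \citet{PS24}.

\citet{BG20} prove that honest classifiers are optimal for subadditive costs when downward moves are free. Their objective always weighs an agent's cost at least as heavily as the value of accepting him. The same comparison explains why types below $\hat s$ play no role in \eqref{eq:Hs}. Our condition covers the types for which it fails. \citet{LQ26} characterize optimal mechanisms for a weighted objective with finitely many agents and linear costs. \citet{LQ23} give conditions under which deterministic requests suffice, and Proposition~\ref{prop:sb}(iii) is a case where they do not. In models with transfers, the optimality of honest contracts is studied by \citet{LW89}, \citet{MR95} and \citet{CM98}.

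Our tools are classical. Lemma~\ref{lem:dual} is a form of Kantorovich--Rubinstein duality \citep{Vil09}. It is written with measures on difference quotients, a device due to \citet{dL61}; see \citet{APS24} for its link with transport. Nested matchings under concave costs appear in \citet{McC99}. The reading of incentive multipliers as flows follows \citet{CDW16}.

\appendix

\section{Duality for flows}

Fix a nondegenerate ZAS interval $I$, and let $D=\{(y,s)\in I^2:y\le s\}$. For a Lipschitz function $\phi$ and any flow, Fubini's theorem gives
\begin{equation}\label{eq:ibp}
\int_Ig\phi\,dF=\int_IG\phi'\,dx=\int[\phi(s)-\phi(y)]\,d\lambda+\int_I\phi'\ell\,dx.
\end{equation}
For $\phi\in C^1(I)$, let $\nabla\phi(y,s)=(\phi(s)-\phi(y))/(s-y)$. Let also $\nabla c(y,s)=c(s|y)/(s-y)$. Both extend continuously to $D$, with diagonal values $\phi'(s)$ and $c_t(s|s)$.

We identify a flow with the finite measure $\mu$ on $D$ that equals $(s-y)\,d\lambda$ off the diagonal and $\ell\,dx$ on it. Then $\Gamma(\mu)=\int\nabla c\,d\mu$, and
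\begin{equation}\label{eq:mu}
\int\nabla\phi\,d\mu=\int_IG\phi'\,dx\qquad\text{for all }\phi\in C^1(I).
\end{equation}
Conversely, every finite nonnegative measure that satisfies \eqref{eq:mu} is a flow. Indeed, $\phi'$ is an arbitrary continuous function, so the diagonal part of $\mu$ must have density $G(x)-\lambda\{y<x<s\}$. The set $\mathcal F$ of flows is thus convex and weak$^*$ compact, since each flow has mass $\int_IG\,dx$. No flow charges $\{s=s_*\}$ or $\{s=s^*\}$. For the latter, note that $\lambda\{y<x,\ s=s^*\}\le G(x)$ for almost every $x$, and let $x\uparrow s^*$.

\begin{Lem}\label{lem:dual}
For every continuous $q:D\to\mathbb R$,
\[
\sup\Bigl\{\int_Ig\phi\,dF:\ \phi\in C^1(I),\ \nabla\phi\le q\Bigr\}=\min_{\mu\in\mathcal F}\int q\,d\mu.
\]
\end{Lem}
\begin{proof}
Call the left side $\Pi(q)$. By \eqref{eq:ibp} and \eqref{eq:mu}, $\Pi(q)\le\int q\,d\mu$ for every flow. The functional $\Pi$ is superadditive and positively homogeneous, and $|\Pi(q)|\le\|q\|_\infty\int_IG\,dx$. Fix $q$. By the Hahn--Banach theorem, there is a linear functional $\Lambda\ge\Pi$ on $C(D)$ with $\Lambda(q)=\Pi(q)$. Since $\Pi\geq 0$ on nonnegative functions, $\Lambda$ is a nonnegative measure. We have $\Lambda(\nabla\phi)\ge\Pi(\nabla\phi)\ge\int_IG\phi'\,dx$ for both $\phi$ and $-\phi$. So $\Lambda$ satisfies \eqref{eq:mu}.
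\end{proof}

\begin{Lem}\label{lem:weak}
Let $h:D\to\mathbb R_+$ be Borel and continuous in $y$. Suppose that $U(s)-U(y)\le h(y,s)\le L(s-y)$ on $D$. Then $U$ is differentiable almost everywhere, and every flow satisfies
\[
\int_IgU\,dF\le\int h\,d\lambda+\int_IU'\ell\,dx.
\]
\end{Lem}
\begin{proof}
The function $U(x)-Lx$ is nonincreasing. Extend $U$ by a constant to the right of $I$, and apply \eqref{eq:ibp} to $U_n(x)=n\int_x^{x+1/n}U$. We have $U_n(x)\to U(x+)$, which equals $U(x)$ outside a countable set. Also $U_n'\le L$, and $U_n'\to U'$ almost everywhere. For $y<s$,
\[
U(s+)-U(y+)\le\lim_{y'\downarrow y}\,[U(s)-U(y')]\le h(y,s).
\]
Fatou's lemma, with the integrable upper bounds $L(s-y)$ and $L\ell$, gives the result.
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{thm:fp}]
For a ZAS interval $I$, the \emph{simplified program} is to maximize $\int_Ig\phi\,dF$ over functions $\phi:I\to\mathbb R$ with $\phi(s)-\phi(y)\le c(s|y)$ for $y<s$. Adding a constant to $\phi$ does not change the objective.

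\step{Step 1: existence.} Given a feasible $\phi$, let $\tilde\phi(x)=\inf_{[x,\sigma]}\phi$ for $x\le\sigma$, and $\tilde\phi(x)=\sup_{[\sigma,x]}\phi$ for $x\ge\sigma$. Then $\tilde\phi$ is nondecreasing and $g\tilde\phi\ge g\phi$. It is feasible because, for $y<s$,
\[
\tilde\phi(s)-\tilde\phi(y)\le\sup_{y\le y'\le s'\le s}[\phi(s')-\phi(y')]\le c(s|y).
\]
Nondecreasing feasible functions are $L$-Lipschitz. By the Arzel\`a--Ascoli theorem, there is a nondecreasing solution. Every solution agrees $F$-almost everywhere with a nondecreasing one.

\step{Step 2: slopes.} Let $\phi$ be a nondecreasing solution, differentiable at $x\in(s_*,\sigma)$. Suppose that the constraint from $x$ to some $z>x$ binds. Then $y\mapsto\phi(y)+c(z|y)$ has a local minimum at $x$, so $\phi'(x)=-c_s(z|x)$. We claim that otherwise $\phi'(x)=c_t(x|x)$.

If not, feasibility lets us pick $b$ with $\phi'(x)<b<c_t(x|x)$. Choose $\rho>0$ such that $x+\rho<\sigma$, such that $c_t(t|y)\ge b$ for $x\le y\le t\le x+\rho$, and such that $\phi(y)<\phi(x)+b(y-x)$ on $(x,x+\rho]$. Let $\eta>0$ be the smallest slack of the constraints from $x$ to scores $s\ge x+\rho$. For $\varepsilon>0$, set $\psi(y)=\phi(x)-\varepsilon+b(y-x)^+$. Let $\tilde\phi=\min\{\phi,\psi\}$ on $[s_*,x+\rho]$, and $\tilde\phi=\phi$ elsewhere.

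Only constraints from a point $y$ where $\phi$ was lowered need checking. Over such points, $(y-x)^+\to0$ uniformly as $\varepsilon\to0$. If $y<s\le x+\rho$, then $\tilde\phi(s)-\tilde\phi(y)\le\psi(s)-\psi(y)\le c(s|y)$. If $s>x+\rho$ and $\varepsilon$ is small, then
\[
\tilde\phi(s)-\tilde\phi(y)\le c(s|x)-\eta+\varepsilon\le c(s|y)+L(y-x)^+-\eta+\varepsilon\le c(s|y).
\]
So $\tilde\phi$ is feasible. It is strictly better than $\phi$, because $g<0$ where it is lower and $F$ has full support. This proves the claim. The mirror argument applies on $(\sigma,s^*)$, and (ii) follows for $\phi$.

\step{Step 3: uniqueness on $I$.} Let $\phi_1$ and $\phi_2$ be nondecreasing solutions, both differentiable at an interior point $x<\sigma$. Their average is a solution. By Step 2, either a constraint from $x$ to some $z>x$ binds for the average, or the average has the maximal slope $c_t(x|x)$. In each case the same is true of both $\phi_i$, so $\phi_1'(x)=\phi_2'(x)$. The same holds above $\sigma$. Hence $\phi_1-\phi_2$ is constant.

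\step{Step 4: the growth interval.} Normalize solutions by $\phi(\sigma)=0$, and extend them continuously to $S$ by constants. They lie in the compact set of nondecreasing functions on $S$ that satisfy \eqref{eq:FPC} and vanish at $\sigma$. The objective is jointly continuous in the function and the interval. By Step 3, the growth $\phi(s^*)-\phi(s_*)$ is therefore continuous in $s_*$. It is zero at $s_*=\sigma$. So either it equals $1$ on some ZAS interval, or it is below $1$ on the largest one, which reaches an end of $S$. In both cases, adding a constant to that solution gives a rule $\alpha^*:S\to[0,1]$ that satisfies (i).

By (i), $\alpha^*$ maximizes $g\alpha$ pointwise outside $I$. It also solves the simplified program on $I$, so it solves \eqref{eq:P}. Any other solution must equal $\alpha^*$ outside $I$, and $\alpha^*$ plus a constant on $I$, up to $F$-null sets. If $s_*>\lo$, the constant is nonnegative because rules are nonnegative, and it is nonpositive by \eqref{eq:FPC} across $s_*$. The case $s^*<\hi$ is symmetric. If the growth is $1$, the constant is zero because rules take values in $[0,1]$. This proves (iv).

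\step{Step 5: flows.} By \eqref{eq:ibp}, every feasible Lipschitz $\phi$ and every flow satisfy $\int_Ig\phi\,dF\le\Gamma(\lambda,\ell)$. Equality holds if and only if the flow uses only binding constraints of $\phi$. Lemma~\ref{lem:dual} with $q=\nabla c$ shows that there is no gap and that a cheapest flow exists. For the converse in (iii), equality shows that the rule solves the simplified program, and we conclude as in Step 4.
\end{proof}

\paragraph{Two facts about mechanisms.} Taking $y=s$ in \eqref{eq:IC} gives $c(\tau|s)\le a\le1$ almost surely. Since $a-(a-c)^+=\min\{a,c\}$, \eqref{eq:IC} also gives
\begin{equation}\label{eq:gap}
U(s)-U(y)\le\E\bigl[\bar c(\tau(s,\xi)|y)-c(\tau(s,\xi)|s)\bigr].
\end{equation}
Outside $I$, the integrand in \eqref{eq:obj} is at most $g^+=g\alpha^*$. The gain of a mechanism over honesty is therefore at most
\begin{equation}\label{eq:gain}
\int_I(gU+wK)\,dF-V,\qquad\text{where }V=\int_Ig\alpha^*dF=\min_{\mathcal F}\Gamma.
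\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}: sufficiency]
Take any mechanism. For $s\in I$, replace each draw $t=\tau(s,\xi)<s$ by a score $t'\ge s$ as follows. If $s\le\hat s$, let $t'=s$. If $s>\hat s$, let $t'$ solve $c(t'|s)=c(t|s)$, which is possible by \eqref{eq:D}. In both cases $w(s)c(t|s)\le w(s)c(t'|s)$. Moreover, for $y<s$,
\[
\bar c(t|y)-c(t|s)\le\bar c(t'|y)-c(t'|s).
\]
Indeed, if $t\le y$, the left side is nonpositive by downward monotonicity and the right side is nonnegative. If $t>y$, then $\bar c(t|y)\le\bar c(t'|y)$ and $c(t|s)\ge c(t'|s)$.

Call the modified map $\tau'$, and set $\tau'=s$ on the null set of draws with $c(\tau|s)>1$. Each $\tau'(\cdot,\xi)$ is a request. If the mechanism only asks for upward falsification, there is nothing to replace and \eqref{eq:D} is not used.

Let $h(y,s)=\E[\bar c(\tau'|y)-c(\tau'|s)]$, with $\tau'=\tau'(s,\xi)$. It is continuous in $y$ and lies in $[0,L(s-y)]$. By \eqref{eq:gap}, $U(s)-U(y)\le h(y,s)$. Dividing by $s-y$ and letting $y\uparrow s$ gives $U'(s)\le-\E\,c_s(\tau'|s)$ wherever the derivative exists. Let $(\lambda,\ell)$ be a cheapest flow that satisfies \eqref{eq:test}. By Lemma~\ref{lem:weak} and Fubini's theorem,
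\[
\int_I(gU+wK)\,dF\le\Gamma(\lambda,\ell)+\E\,B\bigl(\tau'(\cdot,\xi);\lambda,\ell\bigr)\le V.
\]
By \eqref{eq:gain}, the mechanism does not beat honesty.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}: necessity]
Suppose that no mechanism with upward requests beats honesty. Let $\mathcal M\subseteq\mathcal F$ be the compact convex set of cheapest flows.

For $t\in S$, let $O_t=\{s\in(s_*,s^*):s<t,\ c(t|s)<1\}$. A \emph{plan} $p$ is a finite family of targets $t_i$ and continuous weights $p_i\ge0$ with compact support in $O_{t_i}$. Write $P=\sum_ip_i$ and $k(s)=\sum_ip_i(s)c(t_i|s)$. For $y_0\geq s_*$ below the support of $P$, let $a_i=\bar c(t_i|y_0)$, and for $y\le s$ let
\[
H(y,s)=\sum_ip_i(s)\bigl[\min\{a_i,c(t_i|y)\}-c(t_i|s)-c(s|y)\bigr].
\]
If $p_i(s)>0$ and $y$ is near $s$, the minimum equals $c(t_i|y)$. Hence $\nabla H=H/(s-y)$ extends continuously to $D$, with diagonal value $\sum_ip_i(s)[c_s(s|s)-c_s(t_i|s)]$. Define the continuous affine function
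\[
B_{p,y_0}(\mu)=\int_Iwk\,dF+\int\nabla H\,d\mu,
\]
and let $B_p=B_{p,s_*}$. For $y_0=s_*$ and $y\in I$, the minimum in $H$ is $\bar c(t_i|y)$. Raising $y_0$ changes $H$ only for $y<y_0$, and by at most $L(y_0-s_*)\max P$. So $B_{p,y_0}\to B_p$ uniformly on $\mathcal F$ as $y_0\downarrow s_*$.

Steps 1--3 show that no plan has $B_p>0$ on all of $\mathcal M$. Step 4 deduces \eqref{eq:test}.

\step{Step 1: a profitable direction.} Suppose that $B_p>0$ on $\mathcal M$. Fix $y_0>s_*$ such that $\tilde B=B_{p,y_0}>0$ on $\mathcal M$. Then $\Gamma+\varepsilon\tilde B>V$ on all of $\mathcal F$, for some $\varepsilon>0$. Otherwise there would be flows with $\Gamma(\mu_n)+\tilde B(\mu_n)/n\le V$. These have $\tilde B(\mu_n)\le0$, and a limit point would lie in $\mathcal M$ with $\tilde B\le0$.

Rescale the weights so that $\varepsilon=1$. Lemma~\ref{lem:dual} with $q=\nabla c+\nabla H$ gives $\phi\in C^1(I)$ with
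\begin{equation}\label{eq:dir}
\phi(s)-\phi(y)\le c(s|y)+H(y,s)\ \text{ on }D,\qquad
\int_Ig(\phi-\alpha^*)\,dF+\int_Iwk\,dF>0.
\end{equation}

\step{Step 2: utilities.} Let $\theta>0$ be small. By Theorem~\ref{thm:fp}(ii), $(1-\theta)\alpha^*+\theta\phi$ has slope at least $\kappa/2$ on $I$. Extend it continuously to $S$ with slope $\kappa/2$, and truncate it to $[0,1]$. Call the result $U_\theta$. For $y\le s$ in $S$, let
\[
c_\theta(s|y)=c(s|y)+\theta H(y,s)=(1-\theta P(s))\,c(s|y)+\theta\sum_ip_i(s)\bigl[\min\{a_i,c(t_i|y)\}-c(t_i|s)\bigr].
\]
We claim that
\begin{equation}\label{eq:ct}
U_\theta(s)-U_\theta(y)\le c_\theta(s|y)\qquad\text{for all }y<s\text{ in }S.
\end{equation}
Before truncation, this holds on $I$ by \eqref{eq:dir} and \eqref{eq:FPC}. It extends to $S$ for two reasons. When $\theta P\le1/2$, the function $c_\theta(s|y)$ decreases in $y$ at rate at least $\kappa/2$. And when $s\notin(s_*,s^*)$, we have $c_\theta=c$, which increases in $s$ at rate at least $\kappa$. Truncation preserves the inequality because $c_\theta\ge0$.

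By Theorem~\ref{thm:fp}(i)--(ii), $\alpha^*$ takes values in $(0,1)$ inside $I$, and equals $0$ or $1$ outside $I$. Thus $(U_\theta-\alpha^*)/\theta$ is uniformly bounded. As $\theta\to0$, it tends to $\phi-\alpha^*$ inside $I$ and to $0$ outside $I$. By dominated convergence and \eqref{eq:dir}, for small $\theta$,
\begin{equation}\label{eq:better}
\int_S(gU_\theta+\theta wk)\,dF>\int_Sg\alpha^*dF.
\end{equation}

\step{Step 3: the mechanism.} After a report $s$, draw $(t_i,a_i)$ with probability $\theta p_i(s)$. With the remaining probability, draw $(s,b(s))$, where $b(s)$ solves
\[
U_\theta(s)=(1-\theta P(s))\,b(s)+\theta\sum_ip_i(s)\bigl[a_i-c(t_i|s)\bigr].
\]
Off the support of $P$, we have $b=U_\theta$. On that support, $b\to\alpha^*$ uniformly, and $\alpha^*$ is bounded away from $0$ and $1$. So $b\in[0,1]$ for small $\theta$. Also $a_i\ge c(t_i|s)$ whenever $p_i(s)>0$, so a truthful agent complies and gets $U_\theta(s)$. We check \eqref{eq:IC} for a type $y\neq s$.

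Suppose $y<s$ and $b(s)\ge c(s|y)$. Reporting $s$ yields $U_\theta(s)-c_\theta(s|y)$, which is at most $U_\theta(y)$ by \eqref{eq:ct}.

Suppose $y<s$ and $b(s)<c(s|y)$. Reporting $s$ yields $\theta\sum_ip_i(s)[a_i-c(t_i|y)]^+$. This is zero if $y\le y_0$. If $y>y_0$, it is at most $\theta\max P$, whereas $U_\theta(y)\ge U_\theta(y_0)\to\alpha^*(y_0)>0$.

Suppose $y>s$. If $p_i(s)>0$, then $c(t_i|s)-c(t_i|y)\le L(y-s)$, whether or not $y\le t_i$. Reporting $s$ thus yields at most $U_\theta(s)+\theta P(s)L(y-s)$. If $P(s)=0$, this is at most $U_\theta(y)$ because $U_\theta$ is nondecreasing. For small $\theta$, truncation is inactive on a fixed neighborhood of the support of $P$. So there is $\kappa'>0$, independent of $\theta$, such that $U_\theta(y)-U_\theta(s)\ge\kappa'(y-s)$ whenever $P(s)>0$. It suffices to take $\theta L\max P\le\kappa'$.

The mechanism therefore satisfies \eqref{eq:IC} for small $\theta$, and it has $K=\theta k$. By \eqref{eq:better} it beats honesty, a contradiction.

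\step{Step 4: one flow for all requests.} The functions $B_p$ form a convex cone, and none of them is positive on all of $\mathcal M$. Given finitely many plans $p^1,\dots,p^n$, the set $\{(B_{p^j}(\mu))_j:\mu\in\mathcal M\}$ is compact and convex. It meets the nonpositive orthant. Otherwise, strict separation would give a nonnegative combination of the plans that is positive on $\mathcal M$. By compactness, some $\mu\in\mathcal M$ has $B_p(\mu)\le0$ for every plan.

Fix $t$. For a Borel set $A\subseteq O_t$, let $\beta_t(A)$ be the sum of the three integrals in $B$, with $\tau=t$, restricted to $s\in A$. Plans with the single target $t$ show that the signed measure $\beta_t$ is nonpositive on $O_t$.

Now take a request $\tau$. Let $\tau_n(s)$ be the largest multiple of $1/n$ strictly below $\tau(s)$ if that number exceeds $s$, and let $\tau_n(s)=s$ otherwise. For $s$ inside $I$, either $s\in O_{\tau_n(s)}$ or $\tau_n(s)=s$. Types of the second kind contribute nonpositively to $B$, and the ends of $I$ carry no mass. Hence $B(\tau_n;\mu)\le0$. Since $\tau_n\to\tau$, dominated convergence gives $B(\tau;\mu)\le0$.
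\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:uid}]
For $y<s<t$ with $s>\hat s$, the ratio in \eqref{eq:z} exceeds $\zeta$ if and only if
\begin{equation}\label{eq:viol}
g(s)\bigl[c(t|y)-c(s|y)\bigr]>\zeta\,c(t|s).
\end{equation}
The other entry exceeds $\zeta$ if and only if $\int_y^sg\,dF<0$.

\step{The threshold.} Suppose \eqref{eq:Hs} fails at $(s,t)$, so that \eqref{eq:viol} holds with $y=m(s)>\lo$. Lower $t$ slightly, and then lower $y$ slightly. This preserves \eqref{eq:viol} and $c(t|y)\le1$, and it makes $\int_y^sg\,dF$ negative. Hence $\zeta<\zeta^\circ$.

Conversely, suppose both entries exceed $\zeta$ at an admissible triple $(y,s,t)$. Then $m(s)$ is defined and $y<m(s)$. We have $c(s|m(s))<c(t|m(s))\le1$ and $\lo<m(s)<s<\hi$. A slightly larger ZAS interval therefore has cost below $1$, so $s<s^*$. By UID, \eqref{eq:viol} remains true when $y$ is raised to $m(s)$. Thus \eqref{eq:Hs} fails.

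\step{Part (i).} Take any mechanism. We have $wK\le0$ on $[s_*,\sigma]$, and $m$ carries the measure $g\,dF$ on $[\sigma,s^*]$ to $-g\,dF$ on $[s_*,\sigma]$. By \eqref{eq:PS} and \eqref{eq:gain}, the gain over honesty is at most
\begin{equation}\label{eq:pairs}
\int_\sigma^{s^*}\Bigl\{g(s)\bigl[U(s)-U(m(s))-c(s|m(s))\bigr]+w(s)K(s)\Bigr\}\,dF(s).
\end{equation}
Fix $s\in(\sigma,s^*)$, and let $y=m(s)$. By \eqref{eq:gap}, it suffices to show that
\begin{equation}\label{eq:pt}
g(s)\bigl[\bar c(t|y)-c(s|y)\bigr]\le\zeta\,c(t|s)\qquad\text{whenever }c(t|s)\le1.
\end{equation}
For $t\in[y,s]$, the left side is nonpositive.

Suppose $s\le\hat s$, so that $0<g(s)\le\zeta$. The bracket is at most $c(t|s)$, by UID if $t>s$ and by downward monotonicity if $t<y$. This gives \eqref{eq:pt}.

Suppose $s>\hat s$. For $t>s$, use \eqref{eq:Hs}, after lowering $t$ until $c(t|y)=1$ if necessary. For $t<y$, we have $c(t|y)\le c(t|s)\le1$, and either hypothesis of part (i) gives $c(t|y)\le c(\hi|y)$. If the bracket is positive, there is thus $t'>s$ with $c(t'|y)=c(t|y)$. Then $c(t'|s)\le c(t'|y)\le c(t|s)$, so \eqref{eq:pt} for $t'$ implies it for $t$.

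\step{Part (ii).} Let $(\lambda,\ell)$ be any cheapest flow, and let $s\in(\sigma,s^*)$. If the constraint from $y<s$ to $s$ binds, then $\alpha^{*\prime}(s)=c_t(s|y)$. By \eqref{eq:PS} and strict UID, this forces $y=m(s)$. Likewise, $\alpha^{*\prime}(s)<c_t(s|s)$. By Theorem~\ref{thm:fp}(iii), $\ell=0$ almost everywhere on $(\sigma,s^*)$, every jump into this interval comes from the matched score, and no jump starts in it. Applying \eqref{eq:ibp} to functions supported in $(\sigma,s^*)$ shows that the $s$-marginal of $\lambda$ there is $g\,dF$.

Let \eqref{eq:Hs} fail at $(s_0,t)$. Set $\tau=t$ on a small interval $A$ around $s_0$, and $\tau(s)=s$ elsewhere. This is a request because $c(t|s_0)<1$. Types outside $A$ contribute nothing, since $c(s|y)\le1$ on binding pairs. By continuity,
\[
B(\tau;\lambda,\ell)=\int_A\Bigl\{g(s)\bigl[\bar c(t|m(s))-c(s|m(s))\bigr]-\zeta c(t|s)\Bigr\}\,dF(s)>0.
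\]
Every cheapest flow thus fails \eqref{eq:test}, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:udd}]
The flow $(0,G)$ uses only binding constraints, so it is a cheapest flow. At this flow,
\[
B(\tau;0,G)=\int_Iw(s)c(\tau(s)|s)\,dF(s)+\int_IG(s)\bigl[c_s(s|s)-c_s(\tau(s)|s)\bigr]\,ds.
\]
If $s^*\le\hat s$, then \eqref{eq:D} is vacuous, and the singular part of $F$ contributes nonpositively. So \eqref{eq:udd} implies \eqref{eq:test}.

Under strict UDD, $\alpha^*(s)-\alpha^*(y)=\int_y^sc_t(x|x)\,dx<c(s|y)$ for $y<s$ in $I$. Hence $(0,G)$ is the only cheapest flow. The bracket above is nonnegative by UDD. If $s^*>\hat s$, asking the types in a small subinterval of $(\hat s,s^*)$ for a slightly higher score gives $B>0$. Suppose instead that \eqref{eq:udd} fails on a set of positive Lebesgue measure. By continuity in $t$, it fails for a single rational $t$ on a Borel set $A$ of positive measure. Remove from $A$ a Lebesgue-null set that carries the singular part of $F$. Requesting $t$ on $A$ then gives $B>0$. In both cases Theorem~\ref{thm:main} applies.
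\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sb}]
Let \eqref{eq:Hs} fail at $(s_0,t)$, and let $y_0=m(s_0)$.

\step{Part (i).} Let $J\subset(\hat s,\min\{s^*,t\})$ be a small compact interval around $s_0$. Let $F_J$ be $F$ conditioned on $J\cup m(J)$. Every ZAS interval of $F$ has zero surplus under $F_J$. So, for $\eta\in(0,1)$, the distribution $(1-\eta)F_J+\eta F$ has the same $m$ and $\alpha^*$ as $F$.

Consider the rule that awards the prize only at the score $t$, with probability $a=c(t|\max m(J))\le1$. It is a best response for types in $m(J)$ to be honest, and for types in $J$ to produce $t$. Under $F_J$, the gain over $\alpha^*$ is
\[
\int_J\bigl\{g(s)\,[a-c(s|m(s))]-\zeta c(t|s)\bigr\}\,dF_J(s).
\]
This is positive for small $J$. Payoffs are bounded, so the gain remains positive for small $\eta$.

\step{Part (ii).} Write both sides of the violated inequality as integrals of marginal costs over $[s_0,t]$. The monotone ratio then gives
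\begin{equation}\label{eq:loc}
g(s_0)\,c_t(s_0|y_0)>\zeta\,c_t(s_0|s_0).
\end{equation}
Modify $\alpha^*$ by setting it to zero on $A=(s_0-\delta,s_0)$, with $\delta$ small. Honesty remains a best response outside $A$. A type $x\in A$ gets a positive payoff from producing $s_0$, and no positive payoff from a lower score. For $t'>s_0$, by \eqref{eq:PS}, \eqref{eq:FPC} and UID,
\[
\alpha^*(t')-\alpha^*(s_0)\le c(t'|y_0)-c(s_0|y_0)\le c(t'|x)-c(s_0|x).
\]
So $s_0$ is a best response for $x$. The planner's gain from this type is
\[
g(x)[\alpha^*(s_0)-\alpha^*(x)]-\zeta c(s_0|x)=(s_0-x)\bigl[g(s_0)c_t(s_0|y_0)-\zeta c_t(s_0|s_0)+o(1)\bigr].
\]
It is positive for small $\delta$, by \eqref{eq:loc}.

\step{Part (iii).} Let $\C(x)=\log(1+x)/\log3$ and $\zeta\in(0,1)$. Then $I=[-\zeta-1,-\zeta+1]$. Index $s\in(\sigma,s^*)$ by $x=s-m(s)=2g(s)\in(0,2)$. For $\delta>0$, define
\[
r(x,\delta)=\frac x2\cdot\frac{\min\{1,\C(x+\delta)\}-\C(x)}{\C(\delta)}<\frac x2.
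\]
For $\delta<2-x$, the ratio of the $\delta$-derivatives of numerator and denominator is $(1+\delta)/(1+x+\delta)$, which is increasing. So $r$ rises from $r(x,0+)=x/(2+2x)<1/3$ to its maximum
\[
R(x)=r(x,2-x)=\frac x2\cdot\frac{\log(3/(1+x))}{\log(3-x)}.
\]
The function $R$ is analytic on $(0,2)$, with $R(0+)=0$, $R(2-)=1/3$ and $R(3/2)>0.337$. Condition \eqref{eq:Hs} says that $r\le\zeta$ everywhere. Hence $\zeta^\circ=\max R\in(1/3,1)$.

Take a score-based mechanism, and let $\Sigma(x)=\C(x)-U(s)+U(m(s))$. Since $c(t|\cdot)$ is $1$-Lipschitz, so is $U$, and $\Sigma$ is $2$-Lipschitz. For a best response $t$ of type $s$, let $\delta=(t-s)^+$. Type $s$ gets $U(s)$ from this very score, so the argument for \eqref{eq:gap} applies without averaging:
\begin{equation}\label{eq:slack}
\Sigma(x)\ge\C(x)+\C(\delta)-\min\{1,\C(x+\delta)\}.
\end{equation}
The integrand in \eqref{eq:pairs} is the expectation of $\Phi=(x/2-\zeta)\C(\delta)-(x/2)\Sigma(x)$. By \eqref{eq:slack}, $\Phi\le0$ if $\delta=0$, and $\Phi\le(r(x,\delta)-\zeta)\C(\delta)$ otherwise. In particular, $\Phi\le\zeta^\circ-\zeta$.

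Suppose that score-based mechanisms beat honesty along a sequence $\zeta_n\uparrow\zeta^\circ$. Each has a best response with $r(x_n,\delta_n)>\zeta_n$. Along a subsequence, $(x_n,\delta_n)\to(x_0,\delta_0)$. Because $\zeta^\circ>1/3$, we have $x_0\in(0,2)$ and $\delta_0>0$. By \eqref{eq:slack}, strict subadditivity of $\C$ and the Lipschitz bound, $\Sigma_n\ge\eta$ on a fixed neighborhood of $x_0$, for some $\eta>0$ and all large $n$.

As $R$ is analytic and nonconstant, this neighborhood contains a nondegenerate compact interval $J\subset(0,2)$ with $\max_JR<\zeta^\circ$. For $x\in J$,
\[
\Phi\le\min\bigl\{(R(x)-\zeta_n)\,\C(\delta),\ \C(\delta)-\eta x/2\bigr\}.
\]
For large $n$, this is below a negative constant that does not depend on $n$, $x$ or $\delta$. The corresponding types have fixed positive mass, and elsewhere $\Phi\le\zeta^\circ-\zeta_n\to0$. So \eqref{eq:pairs} is negative for large $n$, a contradiction.
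\end{proof}

\end{document}
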